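\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{keyproposition}{Key Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Pic}{Pic}
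\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\title{Autoequivalences of conical symplectic resolutions\\
that do not come from wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider whether the monodromy over the K\"ahler moduli space accounts
for all derived autoequivalences of a conical symplectic resolution that
are linear over the cone. We show that it does not, in every even
dimension at least six. The basic example is a Slodowy variety for
$\Sp_6$ containing two disjoint Lagrangian quadrics that no divisor class
can tell apart.
\end{abstract}

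\section{Introduction}\label{section:introduction}

Let $X$ be a \emph{conical symplectic resolution} \cite{BPW}. This means
that $X$ is a smooth complex variety with a symplectic form $\omega$, that
the morphism
$$
\pi:X\to Y=\Spec H^0(X,\cO_X)
$$
is projective and birational, and that $\Sb=\CC^*$ acts on $X$, scaling
$\omega$ with positive weight and contracting $Y$ to a point. The reduced
fiber $Z$ over this point is the \emph{core} of $X$.

The bounded derived category $D(X)$ of coherent sheaves has many
symmetries. Braid groups act when $X$ is a surface \cite{ST}, and affine
braid groups act on Springer resolutions \cite{BR}. Halpern-Leistner and
Sam \cite{HLS} construct similar actions for many Hamiltonian reductions,
and quantization in positive characteristic produces derived equivalences
for general $X$ \cite{Kal}. Conjectures of Bezrukavnikov and Okounkov
organize these \emph{wall-crossing functors} (see \cite{BMO,ABM,Oko}). Let
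$\mathcal M$ be the \emph{K\"ahler moduli space}, that is, the complement
in $H^2(X,\CC^*)$ of the singularities of the equivariant quantum
connection. Then $\pi_1(\mathcal M)$ should act on $D(X)$, lifting the
monodromy of this connection on equivariant $K$-theory.

Let $\Auteq D(X)$ be the group of Fourier--Mukai autoequivalences, and let
$\Auteq_Y D(X)$ be the subgroup of those that are linear over
$H^0(X,\cO_X)$. We study whether the above picture is complete.

\begin{problem}\label{problem}
Is $\Auteq_Y D(X)$ generated by the shift, line bundles and wall-crossing
functors?
\end{problem}

For resolutions of $A_n$-singularities on surfaces, the local form of this
problem has an affirmative answer; see \cite{IUU} and the references there.
In higher dimensions the obvious candidates for further autoequivalences
are the twists along Lagrangian projective spaces. These, however, are
composites of Mukai flop functors \cite{ADM}. We know of no earlier
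counterexample, although we have not seen an affirmative answer formally
conjectured either.

Our counterexample uses the following twists, applied to quadrics in place
of projective spaces.

\begin{definition}[\cite{HT}]\label{definition:twist}
Let $\dim X=2n$. An object $E\in D(X)$ with proper support is a
\emph{$\PP^n$-object} if $\Ext^*(E,E)\cong\CC[\theta]/(\theta^{n+1})$ as a
graded algebra, where $\deg\theta=2$. For such an $E$, put
$$
\cK_E=\Cone\bigl(E^\vee\boxtimes E[-2]
\xrightarrow{\ \theta^\vee\boxtimes 1-1\boxtimes\theta\ }
E^\vee\boxtimes E\bigr).
$$
The trace $E^\vee\boxtimes E\to\cO_\Delta$ extends uniquely to $\cK_E$.
The \emph{$\PP$-twist} $P_E$ is the functor with kernel
$\cP_E=\Cone(\cK_E\to\cO_\Delta)$.
\end{definition}

Let $V$ be a six-dimensional symplectic vector space, $G=\Sp(V)$ and
$\fg=\mathfrak{sp}(V)$. Let $\cF$ be the variety of pairs
$L\subset\Lambda$, where $L$ is a line and $\Lambda$ is a Lagrangian
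subspace of $V$, and let $\mu:T^*\cF\to\fg$ be the moment map. Take an
$\mathfrak{sl}_2$-triple $(e,h,f)$ in which $e$ has Jordan type
$(2,2,1,1)$. From now on we put
\begin{equation}\label{equation:X}
S=e+\Ker(\ad f),\qquad X=\mu^{-1}(S).
\end{equation}
We call an automorphism of $X$ \emph{conical} if it commutes with $\Sb$.
Let $A$ be the group of conical automorphisms that act trivially on
$H^2(X,\ZZ)$, regarded as a subgroup of $\Auteq D(X)$ by push-forward. It
acts trivially on $\mathcal M$. Our first main result is the following,
where $F_2$ is the free group of rank two.

\begin{theorem}\label{theorem:1}
The variety \eqref{equation:X} is a conical symplectic resolution of
dimension six. There are an involution $\tau\in A$ and an injective
homomorphism
$$
\Phi:F_2\times F_2\to\Auteq_Y D(X),
$$
sending the four standard generators to $\PP$-twists, such that the
following conditions on $(w,w')\in F_2\times F_2$ are equivalent.
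\begin{enumerate}
\item[(i)] $\Phi(w,w')$ normalizes $A$.
\item[(ii)] $\Phi(w,w')$ commutes with $\tau$.
\item[(iii)] $w=w'$.
\end{enumerate}
\end{theorem}

The involution $\tau$ comes from an element of $G$. Any construction of
wall-crossing functors that is natural in $(X,\omega)$, the $\Sb$-action
and classes in $H^2(X)$ therefore gives functors commuting with $\tau$.
So does restriction of $G$-equivariant kernels from $T^*\cF$. By Theorem
\ref{theorem:1}, the $Y$-linear functors of these kinds generate, together
with the shift and line bundles, a subgroup of infinite index in
$\Auteq_Y D(X)$.

The second main result makes no naturality assumption on the functors. It
applies to every lift of the quantum monodromy.

\begin{theorem}\label{theorem:2}
Let $W\subset\Auteq D(X)$ be generated by the shift, line bundles, conical
automorphisms, and all autoequivalences having an $\Sb$-equivariant lift
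whose action on $K^{\Sb}(X)\otimes_{\ZZ[t^{\pm1}]}\QQ(t)$ commutes with $A$.
\begin{enumerate}
\item[(i)] $W$ contains every autoequivalence that lifts a monodromy
operator of the $\Sb$-equivariant quantum connection.
\item[(ii)] There is a $\PP$-twist $P\in\Auteq_Y D(X)$ such that
$P^m\notin W$ for all $m\ne0$.
\end{enumerate}
In particular, Problem \ref{problem} has a negative answer, even up to
finite index.
\end{theorem}

\begin{remark}
Products give examples in all even dimensions at least six (Corollary
\ref{corollary:products}). We do not treat dimension four, and we do not
determine the whole group $\Auteq_Y D(X)$.
\end{remark}

Both theorems rest on the geometry of the core.

\begin{keyproposition}
The variety \eqref{equation:X} has the following properties.
\begin{enumerate}
\item[(i)] It is a conical symplectic resolution of dimension six, and
$\omega$ has weight two.
\item[(ii)] Its core is $Z=Q_1\cup Z_0\cup Q_2$, where $Q_1$ and $Q_2$ are
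disjoint smooth three-dimensional quadrics and $Z_0$ is a $\PP^2$-bundle
over $\PP^1$.
\item[(iii)] The natural maps $\Pic\cF\to\Pic X\to H^2(X,\ZZ)$ are
isomorphisms. There is a symplectic involution $\tau\in A$ exchanging $Q_1$
and $Q_2$.
\item[(iv)] There is a second action of $\CC^*$ on $X$ that fixes $Q_1$
pointwise and scales $\omega$ with weight two.
\end{enumerate}
\end{keyproposition}

\paragraph{Strategy for the proofs.}
A quadric of odd dimension has the rational cohomology ring of a projective
space, so line bundles on $Q_1$ and $Q_2$ are $\PP^3$-objects. A line on
$Q_1$ can be moved through $Z_0$ to a line on $Q_2$. For this reason the
two quadrics do not get separate K\"ahler parameters, and $\tau$ acts
trivially on $H^2(X,\ZZ)$. Monodromy must then treat the two quadrics
alike, whereas we are free to twist along only one of them.

An involution exchanging two orthogonal spherical objects is used by
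Nordskova \cite{Nor}, on a quintic threefold, to disconnect the space of
stability conditions. Our use of $\tau$ is of the same kind. What is new
here is a conical symplectic resolution with such a symmetry acting
trivially on $H^2$.

\paragraph{Organization of this article.}
In \S\ref{section:main} we deduce the main results from Key Proposition and
the properties of $\PP$-twists. These properties are established in
\S\ref{section:twists}. Key Proposition is proved in \S\ref{section:key}.

\paragraph{Notation and conventions.}
All varieties are over $\CC$. By a \emph{kernel} we mean an object of
$D(X\times X)$ whose support is proper over both factors. The group
$\Auteq D(X)$ consists of the isomorphism classes of kernels that are
invertible under convolution.

Put $R=H^0(X,\cO_X)$. If $\Psi$ has the invertible kernel $\cP$, each
projection gives an isomorphism $R\cong\End(\cP)$. Comparing the two, we
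get $\Psi^\sharp\in\Aut R$ such that
$\Psi(r\varphi)=\Psi^\sharp(r)\Psi(\varphi)$ for all $r\in R$ and all
morphisms $\varphi$. The kernel of the homomorphism
$\Psi\mapsto\Psi^\sharp$ is $\Auteq_Y D(X)$. This homomorphism is injective
on $\Aut X$, because $\pi$ is birational.

For an action of $\TT=\CC^*$ on $X$, we write $K^{\TT}(X)$ for the
Grothendieck group of equivariant coherent sheaves. It is a module over
$\ZZ[t^{\pm1}]$. If $E$ and $M$ are equivariant and $E$ has proper support,
we put
$$
\chi_{\TT}(E,M)=\sum_i(-1)^i[\Ext^i(E,M)]\in\ZZ[t^{\pm1}].
$$

\section{Main results}\label{section:main}

This section relies on \S\ref{section:twists} and \S\ref{section:key},
neither of which uses it. Put $E_i(k)=\cO_{Q_i}(k)$ and $E_i=E_i(0)$, where
$\cO_{Q_i}(1)$ is the ample generator of $\Pic Q_i$. These sheaves are
$\PP^3$-objects by Lemma \ref{lemma:Pobject}.

A conical automorphism $a$ fixes the vertex of $Y$, so it preserves $Z$.
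Since $Z_0$ is not a quadric, $a$ permutes $Q_1$ and $Q_2$. Hence
\begin{equation}\label{equation:permute}
a_*E_i(k)\cong E_j(k),\qquad\text{where } a(Q_i)=Q_j.
\end{equation}

\subsection{Proof of Theorem \ref{theorem:1}.}
Take $\tau$ as in Key Proposition. For $i=1,2$, let
$\Phi_i:F_2\to\Auteq D(X)$ send the two generators to $P_{E_i}$ and
$P_{E_i(1)}$. By Lemma \ref{lemma:twist}, the images of $\Phi_1$ and
$\Phi_2$ lie in $\Auteq_Y D(X)$ and commute with each other. We can
therefore define a homomorphism by
$$
\Phi(w,w')=\Phi_1(w)\circ\Phi_2(w').
$$
Lemma \ref{lemma:twist} (iv) and \eqref{equation:permute} show, for a
conical automorphism $a$, that
\begin{equation}\label{equation:conjugate}
a_*\circ\Phi(w,w')\circ a_*^{-1}\cong
\begin{cases}
\Phi(w,w') & \text{if } a(Q_1)=Q_1,\\
\Phi(w',w) & \text{if } a(Q_1)=Q_2.
\end{cases}
\end{equation}

Suppose that $\Phi(w,w')$ fixes the four objects $E_i(k)$, with $i=1,2$ and
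$k=0,1$. The functor $\Phi_2(w')$ fixes $E_1$ and $E_1(1)$, since their
support is disjoint from $Q_2$. Thus $\Phi_1(w)$ fixes them too. Key
Proposition (iv) allows us to apply Proposition \ref{proposition:free},
which gives $w=1$. Conjugating by $\tau$, we get $w'=1$ as well. In
particular, $\Phi$ is injective.

The implication (iii)$\Rightarrow$(i) follows from
\eqref{equation:conjugate}. Assume (i). Then
$$
\Phi(w,w')\circ\tau_*\circ\Phi(w,w')^{-1}\cong a_*
$$
for some $a\in A$. Since $\Phi(w,w')^\sharp$ is the identity, $a$ and
$\tau$ induce the same automorphism of $R$. So $a=\tau$, which proves (ii).
Finally, (ii) and \eqref{equation:conjugate} give
$\Phi(w,w')\cong\Phi(w',w)$, and (iii) follows from injectivity.
\qed

\begin{corollary}\label{corollary:products}
For every $n\ge3$, there is a conical symplectic resolution of dimension
$2n$ with an involution $\tau\in A$ and an embedding of $F_2\times F_2$ in
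its group of $Y$-linear autoequivalences, for which conditions (i)--(iii)
of Theorem \ref{theorem:1} are equivalent.
\end{corollary}

\begin{proof}
Take $X\times(T^*\PP^1)^{n-3}$, with $\Sb$ acting on the cotangent fibers
with weight two. Use the involution $\tau\times\mathrm{id}$ and the
functors $\Phi(w,w')\boxtimes\mathrm{id}$. Injectivity is seen on the
objects $E_i(k)\boxtimes\cO_x$, where $x$ is a point. The proofs of
(i)$\Rightarrow$(ii)$\Rightarrow$(iii) are unchanged.

For (iii)$\Rightarrow$(i), write $X'=(T^*\PP^1)^{n-3}$, and let $a$ be a
conical automorphism of $X\times X'$ acting trivially on $H^2$. It preserves
the core $Z\times(\PP^1)^{n-3}$, and it permutes the components
$Q_i\times(\PP^1)^{n-3}$. Every morphism from a three-dimensional quadric
to $\PP^1$ is constant, so $a$ takes a quadric $Q_i\times\{x\}$ in the core
to a quadric of the same form. We have
$H^0(N_{Q_i/X})=H^0(\Omega^1_{Q_i})=0$ by Lemma \ref{lemma:Pobject}.
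Therefore the quadrics $Q_i\times\{x\}$ with $x\in X'$ form a connected
component of the Hilbert scheme of $X\times X'$, isomorphic to $X'$. It
follows that $a$ permutes the two fibrations $Q_i\times X'\to X'$.

The functor $P_{E_i(k)}\boxtimes\mathrm{id}$ is the construction of
Definition \ref{definition:twist} carried out relative to this fibration.
It depends only on the fibration, the line bundle $\cO_{Q_i}(k)$ up to
pull-backs from $X'$, and a generator of the relative $\Ext^2$. Up to a
scalar, that generator is the obstruction class of the universal quadric
for the deformation given by a line bundle of degree one on the quadrics.
Its ambiguity consists of classes pulled back from $X'$, and these cancel
in $\theta^\vee\boxtimes1-1\boxtimes\theta$. Thus
\eqref{equation:conjugate} holds for $a$, and (i) follows.
\end{proof}

Only the equivalence of (ii) and (iii) is needed to conclude that the
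functors commuting with $\tau$ form a subgroup of infinite index.

\subsection{Proof of Theorem \ref{theorem:2}.}
(i) The quantum connection is
$\nabla_\lambda=\partial_\lambda-\lambda\,\star$, where $\lambda$ runs over
the equivariant divisor classes and $\star$ is the equivariant quantum
product. Its flat sections are labeled by $K$-classes by means of the Chern
character and a characteristic class of $T_X$ (see \cite{BMO,Oko}).

Let $a\in A$. For an equivariant divisor class $\lambda$, the difference
$a^*\lambda-\lambda$ is a multiple of the equivariant parameter. This
multiple is zero, because $a$ permutes the finitely many components of
$X^{\Sb}$ and so preserves the set of weights of $\lambda$ on them. Moreover,
$a$ preserves Gromov--Witten invariants and the degrees of curves. It
therefore commutes with $\nabla$ and acts trivially on the base. It also
commutes with the labeling of flat sections. Hence every monodromy operator
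commutes with $A$.

(ii) Put $K=K^{\Sb}(X)\otimes_{\ZZ[t^{\pm1}]}\QQ(t)$. Each generator of $W$
has an equivariant lift whose action on $K$ normalizes the image of $A$.
For conical automorphisms this holds because $A$ is normal among them. For
line bundles it follows from Key Proposition (iii) and the argument with
weights in (i). Consequently every element of $W$ has such a lift.

Let $P=P_{E_1}$, and give $E_1$ and $E_2$ their natural linearizations. By
Lemma \ref{lemma:K}, we have
$$
\chi_{\Sb}(E_i,E_j)=\delta_{ij}(1+\eta+\eta^2+\eta^3),\qquad\eta=t^{\pm2}.
$$
So $[E_1]$ and $[E_2]$ are linearly independent in $K$. Let $p$ be the
operator on $K$ induced by any equivariant lift of $P^m$. The same lemma
gives an integer $c$ such that
$$
p[E_1]=t^c\eta^{4m}[E_1],\qquad p[E_2]=t^c[E_2].
$$
It follows that
$$
p\,\tau_*\,p^{-1}[E_2]=\eta^{4m}[E_1].
$$
On the other hand, every $a\in A$ sends $[E_2]$ to $[E_1]$ or to $[E_2]$.
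Thus, for $m\ne0$, the operator $p$ does not normalize the image of $A$,
and $P^m\notin W$.
\qed

\section{$\PP$-objects and twist functors for Lagrangian quadrics}
\label{section:twists}

In this section $X$ is any conical symplectic resolution of dimension six,
and $Q\subset X$ is a subvariety isomorphic to a smooth three-dimensional
quadric.

\subsection{$\PP$-objects and their twists}

The next lemma is proved in the same way as the case of projective spaces
in \cite{HT}.

\begin{lemma}\label{lemma:Pobject}
We have $N_{Q/X}\cong\Omega^1_Q$, and every line bundle $E$ on $Q$ is a
$\PP^3$-object of $D(X)$.
\end{lemma}

\begin{proof}
Since $H^0(Q,\Omega^2_Q)=0$, the quadric is Lagrangian, and $\omega$
identifies $N_{Q/X}$ with $\Omega^1_Q$. The local-to-global spectral
sequence therefore takes the form
\begin{equation}\label{equation:spectral}
H^q(Q,\Omega^p_Q(l-k))\Longrightarrow\Ext^{p+q}_X(\cO_Q(k),\cO_Q(l)).
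\end{equation}
For $k=l$ only the terms with $p=q$ are non-zero, so it degenerates. It is
multiplicative, and hence the associated graded algebra of $\Ext^*(E,E)$ is
$H^*(Q,\CC)\cong\CC[H]/(H^4)$, where $H$ is the hyperplane class. In
particular, a non-zero $\theta\in\Ext^2(E,E)$ satisfies $\theta^3\ne0$.
\end{proof}

\begin{lemma}\label{lemma:twist}
Let $E$ be a line bundle on $Q$.
\begin{enumerate}
\item[(i)] $P_E(M)\cong M$ if the support of $M$ is disjoint from $Q$.
\item[(ii)] $P_E\in\Auteq_Y D(X)$.
\item[(iii)] If $E'$ is a line bundle on a second such quadric, disjoint
from $Q$, then $P_E$ and $P_{E'}$ commute.
\item[(iv)] $a_*\circ P_E\circ a_*^{-1}\cong P_{a_*E}$ for $a\in\Aut X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $\cK_E$ is supported on $Q\times Q$, which gives (i). In the
situation of (iii), both convolutions of $\cK_E$ with $\cK_{E'}$ vanish.
Hence both composites of the twists have the kernel
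$\Cone(\cK_E\oplus\cK_{E'}\to\cO_\Delta)$. Assertion (iv) is immediate from
the definition.

For (ii), we use the theorem of Huybrechts and Thomas \cite[\S2]{HT}: on a
smooth projective variety, the twist along a $\PP^n$-object that is fixed
by tensoring with the canonical bundle is an autoequivalence. Choose a
smooth projective compactification $\bar X$ of $X$. Its canonical bundle is
trivial near $Q$, so the theorem applies to $E$ on $\bar X$. The kernel of
the twist is supported on $\Delta\cup(Q\times Q)$. So is the inverse
kernel, which is its transposed dual up to a line bundle and a shift. These
two kernels therefore restrict to mutually inverse kernels on $X$.

Finally, $P_E(\cO_x)\cong\cO_x$ for $x\notin Q$. Thus $P_E^\sharp(r)$ and
$r$ agree on $X\setminus Q$ for every $r\in R$, and $P_E^\sharp$ is the
identity.
\end{proof}

\subsection{The action on equivariant $K$-theory}

Let $\TT=\CC^*$ act on $X$, preserving $Q$ and scaling $\omega$ with weight
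two. Then $N_{Q/X}\cong\Omega^1_Q\otimes\eta$ equivariantly, where
$\eta=t^{\pm2}$. The sign depends only on conventions and plays no role.

\begin{lemma}\label{lemma:K}
Let $E$ be an equivariant line bundle on $Q$. Then
$\chi_{\TT}(E,E)=1+\eta+\eta^2+\eta^3$, and $P_E$ has an equivariant lift
satisfying
\begin{equation}\label{equation:reflection}
[P_E(M)]=[M]-(1-\eta)\,\chi_{\TT}(E,M)\,[E].
\end{equation}
In particular, $[P_E(E)]=\eta^4[E]$. Moreover, any two equivariant lifts of
an element of $\Auteq D(X)$ differ by a character of $\TT$.
\end{lemma}

\begin{proof}
The connected group $\TT$ acts trivially on $H^p(Q,\Omega^p_Q)$. So
\eqref{equation:spectral} shows that $\Ext^{2p}(E,E)$ has character
$\eta^p$. Thus $\theta$ is an equivariant morphism
$E\otimes\eta[-2]\to E$.

Equivariant morphisms are the invariants in the spaces of all morphisms,
and taking invariants is exact. We can therefore carry out Definition
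\ref{definition:twist} equivariantly, with $E^\vee\boxtimes E[-2]$ twisted
by $\eta$. Taking classes of the two cones gives
\eqref{equation:reflection}.

Two lifts of an invertible kernel differ by a lift of $\cO_\Delta$, that
is, by a linearization of $\cO_X$. The positively graded domain $R$ has
only constant units, so such a linearization is given by a character.
\end{proof}

\subsection{A free group of twists}

Freeness of groups generated by two $\PP$-twists is studied in general by
Hochenegger and Krug \cite{HK}. The statement that we need can be checked
directly.

\begin{proposition}\label{proposition:free}
Assume that $\TT$ fixes $Q$ pointwise, and put $E=\cO_Q$ and $E'=\cO_Q(1)$.
Let $w\in F_2$ and $\Psi=w(P_E,P_{E'})$. If $\Psi(E)\cong E$ and
$\Psi(E')\cong E'$, then $w=1$.
\end{proposition}

\begin{proof}
Give $E$ and $E'$ the trivial linearizations. Write $\bar\chi$ for the
value of $\chi_{\TT}$ at $t=\sqrt{-1}$, where $\eta=-1$. By
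\eqref{equation:spectral},
$$
\bar\chi(\cO_Q(k),\cO_Q(l))=\sum_{p=0}^3\chi(Q,\Omega^p_Q(l-k)).
$$
The Euler and conormal sequences give
$$
\chi(\Omega^1_Q(d))=5\chi(\cO_Q(d-1))-\chi(\cO_Q(d))-\chi(\cO_Q(d-2)).
$$
For $d=1,0,-1,-2,-3$ we have $\chi(\cO_Q(d))=5,1,0,0,-1$, respectively.
Hence $\chi(\Omega^1_Q(1))=0$ and $\chi(\Omega^1_Q(-1))=1$. Serre duality
says that $\chi(\Omega^p_Q(d))=-\chi(\Omega^{3-p}_Q(-d))$. Altogether,
$$
\bar\chi(E,E')=5+0-1+0=4,\qquad\bar\chi(E',E)=-4,\qquad
\bar\chi(E,E)=\bar\chi(E',E')=0.
$$

To an equivariant object $M$ we attach the column vector $v(M)$ with
entries $\bar\chi(E,M)$ and $\bar\chi(E',M)$. By
\eqref{equation:reflection}, the twists $P_E$ and $P_{E'}$ act on these
vectors by the matrices
$$
\begin{pmatrix}1&0\\8&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&-8\\0&1\end{pmatrix}.
$$
Non-zero powers of the first matrix map $\{|x|>|y|\}$ into $\{|x|<|y|\}$,
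and those of the second do the opposite. By the ping-pong lemma, the two
matrices are free generators of a subgroup of $\SL(2,\ZZ)$.

Let $g$ be the matrix of $w$. Since $E$ and $E'$ are simple sheaves, the
equivariant lift of $\Psi$ multiplies each of them by a character. Thus
$v(E)=(0,-4)^{T}$ and $v(E')=(4,0)^{T}$ are eigenvectors of $g$. So $g$ is
diagonal, and hence $g=\pm1$. As $g\equiv1\pmod 8$, we get $g=1$, and
therefore $w=1$.
\end{proof}

\section{Proof of Key Proposition}\label{section:key}

\subsection{Coordinates}

Choose a basis $u_1,u_2,w_1,w_2,v_1,v_2$ of $V$ with
$$
\langle u_1,v_1\rangle=\langle u_2,v_2\rangle=\langle w_1,w_2\rangle=1,
$$
all other pairs of basis vectors being orthogonal. Let $U$ be the isotropic
plane spanned by $u_1$ and $u_2$. We identify $\Sym^2V$ with $\fg$ by
$$
(ab)(x)=\langle a,x\rangle b+\langle b,x\rangle a,
$$
and $\fg$ with $\fg^*$ by an invariant form $(\ ,\ )$. Put
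$$
e=u_1u_2,\qquad f=-v_1v_2,
$$
and let $h$ act by $1$, $0$ and $-1$ on the vectors $u_i$, $w_i$ and $v_i$,
respectively. Then $e$ sends $v_1\mapsto u_2$ and $v_2\mapsto u_1$, and
$f$ sends $u_2\mapsto v_1$ and $u_1\mapsto v_2$. Each of them kills the
other basis vectors. So $(e,h,f)$ is an $\mathfrak{sl}_2$-triple of the
required Jordan type. Such a triple is unique up to conjugation by $G$.

The variety $\cF$ has dimension $5+3=8$. We have
$$
T^*\cF=\{(L,\Lambda,x)\mid x\in\fn_{L,\Lambda}\},\qquad\mu(L,\Lambda,x)=x.
$$
Here $\fn_{L,\Lambda}$ consists of the elements of $\fg$ that map each term
of the flag $0\subset L\subset\Lambda\subset L^\perp\subset V$ into the
preceding one. The subspace $L\cdot L^\perp+\Sym^2\Lambda$ has this
property, and its dimension is $5+6-3=8$. So it equals $\fn_{L,\Lambda}$.
In other words,
\begin{equation}\label{equation:nilradical}
\fn_{L,\Lambda}=\{x\in\Sym^2(L^\perp)\mid
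\text{the image of $x$ in $\Sym^2(L^\perp/L)$ lies in $\Sym^2(\Lambda/L)$}\}.
\end{equation}

\subsection{The fiber over $e$}

We regard $Z=\mu^{-1}(e)_{\mathrm{red}}$ as a subvariety of $\cF$. It will
be identified with the core in \S\ref{subsection:conical}.

\begin{lemma}\label{lemma:fiber}
We have $Z=Q_1\cup Z_0\cup Q_2$, where
$$
Q_i=\{(L,\Lambda)\mid L=\CC u_i\},\qquad
Z_0=\{(L,\Lambda)\mid U\subset\Lambda\}.
$$
The $Q_i$ are disjoint smooth three-dimensional quadrics, $Z_0$ is a
$\PP^2$-bundle over $\PP^1$, and $\ell_i=Z_0\cap Q_i$ is a line on $Q_i$.
\end{lemma}

\begin{proof}
We apply \eqref{equation:nilradical} to $x=u_1u_2$. A non-zero product of
two vectors lies in the symmetric square of a subspace if and only if both
vectors lie in that subspace. So the first condition says
$U\subset L^\perp$, which holds on $Q_1$, $Q_2$ and $Z_0$.

If $L=\CC u_i$, the image of $e$ in $\Sym^2(L^\perp/L)$ is zero, and there
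is no condition on $\Lambda$. For any other $L\subset U^\perp$, the image
is a product of two non-zero vectors. It lies in $\Sym^2(\Lambda/L)$
exactly when $U\subset\Lambda$. This proves the decomposition.

The variety $Q_i$ is the Lagrangian Grassmannian of the four-dimensional
space $u_i^\perp/\CC u_i$. It is a smooth quadric in its Pl\"ucker
embedding, and clearly $Q_1\cap Q_2=\emptyset$. The Lagrangians containing
$U$ are parametrized by $\PP(U^\perp/U)\cong\PP^1$, and $Z_0$ is the bundle
over this line with fibers $\PP(\Lambda)$. The intersection $\ell_i$ is the
section $L=\CC u_i$. The bundle $\det\Lambda$ has degree $-1$ on it, so it
is a line on $Q_i$.
\end{proof}

\begin{lemma}\label{lemma:H2}
The map $\Pic\cF\to H^2(Z,\ZZ)$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $H^1(\ell_i,\ZZ)=0$, the Mayer--Vietoris sequence with integral
coefficients gives
$$
0\to H^2(Z)\to H^2(Z_0)\oplus H^2(Q_1)\oplus H^2(Q_2)
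\to H^2(\ell_1)\oplus H^2(\ell_2).
$$
Each map $H^2(Q_i)\to H^2(\ell_i)$ is an isomorphism, because $\ell_i$ is a
line. Hence $H^2(Z)\to H^2(Z_0)$ is an isomorphism. The bundles $L$ and
$\det\Lambda$ form a basis of $\Pic\cF$. On $Z_0$ they become the
tautological bundle and the pull-back of $\cO_{\PP^1}(-1)$, whose classes
form a basis of $H^2(Z_0)$.
\end{proof}

\subsection{The conical symplectic structure}\label{subsection:conical}

The arguments of this subsection are standard for Slodowy varieties
\cite{Slo,BPW}. Put $\rho(t)=t^h\in G$, and let $\Sb$ act on $T^*\cF$ by
\begin{equation}\label{equation:action}
t\cdot(L,\Lambda,x)=
\bigl(\rho(t)^{-1}L,\ \rho(t)^{-1}\Lambda,\ t^2\Ad_{\rho(t)^{-1}}x\bigr).
\end{equation}
This action scales the symplectic form with weight two. The corresponding
action on $\fg$ fixes $e$ and has positive weights on $\Ker(\ad f)$. So it
preserves $S$ and contracts it to $e$. Since $\mu$ is projective, we
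conclude:
\begin{equation}\label{equation:meets}
\text{every non-empty closed $\Sb$-stable subset of $X$ meets $Z$.}
\end{equation}

The dimension of $S$ is the sum of the multiplicities of the eigenvalues
$0$ and $1$ of $\ad h$, which is $7+4=11$. The action map $G\times S\to\fg$
is smooth \cite[\S7.4]{Slo}. Hence its base change $G\times X\to T^*\cF$ is
smooth of relative dimension $11$. It follows that $X$ is smooth of pure
dimension $16+11-21=6$. It is connected by \eqref{equation:meets}, since
$Z$ is connected.

Let $z\in Z$. We have $T_zX=(d\mu)^{-1}(\Ker\ad f)$, and the orthogonal of
$\Ker(\ad f)$ in $\fg$ is $[f,\fg]$. By the defining property of the moment
map, the symplectic orthogonal of $T_zX$ is therefore
$\{\xi\cdot z\mid\xi\in[f,\fg]\}$. On it the symplectic form is
$$
\omega(\xi\cdot z,\xi'\cdot z)=\pm(e,[\xi,\xi']).
$$
The radical of the form $(e,[\ ,\ ])$ on $\fg$ is $\Ker(\ad e)$, and
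$[f,\fg]$ is a complement to this radical. Thus $\omega|_X$ is
non-degenerate along $Z$. By \eqref{equation:meets} it is non-degenerate
everywhere.

By Richardson's theorem, $\mu$ is quasi-finite on a dense open $G$-stable
subset of $T^*\cF$. The map $G\times X\to T^*\cF$ is open, so $X$ meets
this subset. Hence the projective morphism $X\to S$ is generically finite
onto its image. In its Stein factorization $X\to Y\to S$, the first map is
then projective and birational.

The graded domain $R$ is finite over the positively graded ring of
functions on $S$. Thus $R$ has no elements of negative degree, and its
degree zero part is $\CC$. The preimage of $e$ in $Y$ is finite and
$\Sb$-stable, so it is the vertex. Therefore $X$ is a conical symplectic
resolution with core $Z$. Together with Lemma \ref{lemma:fiber}, this
proves (i) and (ii) of Key Proposition.

\subsection{The involution and the second action}

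The morphism $\pi$ is proper and $\Sb$ contracts $Y$ to its vertex. So
restriction gives an isomorphism $H^*(X,\ZZ)\cong H^*(Z,\ZZ)$
\cite[\S4.3]{Slo2}. By Lemma \ref{lemma:H2}, the composite
$\Pic\cF\to\Pic X\to H^2(X,\ZZ)$ is an isomorphism.

We check that the second map is injective. The canonical bundle of $X$ is
trivial, so $R^1\pi_*\cO_X=0$ by Grauert--Riemenschneider vanishing. Since
$Y$ is affine, we get $H^1(X^{\mathrm{an}},\cO)=0$. A line bundle $M$ with
$c_1(M)=0$ is therefore analytically trivial. It follows that $\pi_*M$ is
invertible and that $\pi^*\pi_*M\cong M$. After choosing an
$\Sb$-linearization of $M$, we see from the graded Nakayama lemma that
$\pi_*M$ is free. So $M$ is trivial.

Define $\tau\in G$ by
$$
u_1\leftrightarrow u_2,\qquad v_1\leftrightarrow v_2,\qquad w_i\mapsto w_i.
$$
It centralizes $e$, $h$ and $f$, and hence induces a conical symplectic
involution of $X$. This involution exchanges $Q_1$ and $Q_2$. As $G$ is
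connected, $\tau$ acts trivially on $\Pic\cF\cong H^2(X,\ZZ)$. Thus
$\tau\in A$, and (iii) is proved.

Finally, let $\gamma(t)\in G$ multiply $u_1$ by $t^2$ and $v_1$ by
$t^{-2}$, and fix the other basis vectors. Then $\gamma(t)\rho(t)^{-1}$
multiplies $u_1,u_2,v_1,v_2$ by $t,t^{-1},t^{-1},t$, respectively, so it
centralizes $e$, $h$ and $f$. Replacing $\rho$ by $\gamma$ in
\eqref{equation:action}, we therefore get a second action on $X$. It scales
$\omega$ with weight two, and the corresponding action on $S$ fixes $e$.
Since $\gamma(t)$ preserves the line $\CC u_1$ and acts trivially on
$u_1^\perp/\CC u_1$, this action fixes $Q_1$ pointwise. This proves (iv).
\qed

\begin{thebibliography}{ABM15}

\bibitem[ADM19]{ADM}
N.~Addington, W.~Donovan and C.~Meachan.
\newblock Mukai flops and $\PP$-twists.
\newblock {\em J. Reine Angew. Math.} \textbf{748} (2019).

\bibitem[ABM15]{ABM}
R.~Anno, R.~Bezrukavnikov and I.~Mirkovi\'c.
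\newblock Stability conditions for Slodowy slices and real variations of
stability.
\newblock {\em Mosc. Math. J.} \textbf{15} (2015).

\bibitem[BR12]{BR}
R.~Bezrukavnikov and S.~Riche.
\newblock Affine braid group actions on derived categories of Springer
resolutions.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{45} (2012).

\bibitem[BPW16]{BPW}
T.~Braden, N.~Proudfoot and B.~Webster.
\newblock Quantizations of conical symplectic resolutions I: local and
global structure.
\newblock {\em Ast\'erisque} \textbf{384} (2016).

\bibitem[BMO11]{BMO}
A.~Braverman, D.~Maulik and A.~Okounkov.
\newblock Quantum cohomology of the Springer resolution.
\newblock {\em Adv. Math.} \textbf{227} (2011).

\bibitem[HLS20]{HLS}
D.~Halpern-Leistner and S.~Sam.
\newblock Combinatorial constructions of derived equivalences.
\newblock {\em J. Amer. Math. Soc.} \textbf{33} (2020).

\bibitem[HK22]{HK}
A.~Hochenegger and A.~Krug.
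\newblock Relations among $\PP$-twists.
\newblock Preprint (2022).

\bibitem[HT06]{HT}
D.~Huybrechts and R.~Thomas.
\newblock $\PP$-objects and autoequivalences of derived categories.
\newblock {\em Math. Res. Lett.} \textbf{13} (2006).

\bibitem[IUU10]{IUU}
A.~Ishii, K.~Ueda and H.~Uehara.
\newblock Stability conditions on $A_n$-singularities.
\newblock {\em J. Differential Geom.} \textbf{84} (2010).

\bibitem[Kal08]{Kal}
D.~Kaledin.
\newblock Derived equivalences by quantization.
\newblock {\em Geom. Funct. Anal.} \textbf{17} (2008).

\bibitem[Nor26]{Nor}
A.~Nordskova.
\newblock Disconnected Stab($X$) and infinitely many braid group orbits.
\newblock Preprint arXiv:2607.25391 (2026).

\bibitem[Oko18]{Oko}
A.~Okounkov.
\newblock Enumerative geometry and geometric representation theory.
\newblock In {\em Algebraic geometry: Salt Lake City 2015}, Proc. Sympos.
Pure Math. \textbf{97.1} (2018).

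\bibitem[ST01]{ST}
P.~Seidel and R.~Thomas.
\newblock Braid group actions on derived categories of coherent sheaves.
\newblock {\em Duke Math. J.} \textbf{108} (2001).

\bibitem[Slo80a]{Slo}
P.~Slodowy.
\newblock {\em Simple singularities and simple algebraic groups}.
\newblock Lecture Notes in Math. \textbf{815}, Springer (1980).

\bibitem[Slo80b]{Slo2}
P.~Slodowy.
\newblock {\em Four lectures on simple groups and singularities}.
\newblock Comm. Math. Inst. Rijksuniv. Utrecht \textbf{11} (1980).

\end{thebibliography}
\end{document}
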